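\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\bb}{\widehat{\mathrm b}}
\newcommand{\wg}{\widehat g}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Harmonic forms with curvature bounded below]{On the Square-Integrable Harmonic Forms of a Manifold with Curvature Bounded Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming only lower curvature bounds, we estimate the dimension of the space of square-integrable harmonic forms on a manifold with ends of bounded width. It follows that Lott's finiteness theorem holds with a lower bound on the curvature operator, and in degrees at most two with a lower bound on the sectional curvature. We show that the latter bound is not enough in general. There are finite-volume manifolds with sectional curvature at least $-1$, asymptotic to a ray, on which the space is infinite dimensional. The same construction gives examples with nonnegative sectional curvature.
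\end{abstract}
\maketitle

\section{Introduction}

This paper is about the kernel of the differential form Laplacian on a manifold with thin ends. We ask which curvature assumptions force it to be finite dimensional.

Throughout, $M$ is a complete connected noncompact Riemannian $n$-manifold with sectional curvature $K$, and $\HH^p_{(2)}(M)$ is its space of square-integrable harmonic $p$-forms. Fix $m\in M$. Let ${\mathcal D}_r(m)$ be the supremum of the diameters, measured in $M$, of those components of the distance sphere $S_r(m)$ that meet a ray from $m$. Lott \cite[Theorem 1]{Lott01} proved that there is a $\delta=\delta(n)>0$ such that if
\begin{equation}\label{lott}
|K|\le b^2\qquad\text{and}\qquad \limsup_{r\to\infty}{\mathcal D}_r(m)\le\delta\, b^{-1},
\end{equation}
then $\dim\HH^p_{(2)}(M)<\infty$ for all $p$. His proof uses the infranil fibration of the ends, which needs both parts of (\ref{lott}).

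Our first result needs neither an upper curvature bound nor small ends. Write the Bochner formula on $q$-forms as $\triangle_q=\nabla^*\nabla+{\mathcal R}_q$, so that ${\mathcal R}_0=0$ and ${\mathcal R}_1$ is the Ricci curvature. Put
\[
\bb_p(M)=\dim\operatorname{Im}\big(H^p_c(M;\R)\to H^p(M;\R)\big).
\]
Given $b\ge0$ and $k\ge1$, we say that $M$ has {\em $k$-narrow ends} if for each compact $Q\subset M$ there are a bounded open set $\Omega\supset Q$ and an $R>0$, with $bR\le1$, such that $d(Q,\partial\Omega)>2R$ and $\partial\Omega$ is covered by $k$ balls of radius $R$.

\begin{theorem}\label{thm1}
Let $1\le p\le n$ and $b\ge0$. Suppose that $K\ge-b^2$, that ${\mathcal R}_q\ge-b^2$ for all $q<p$, and that $M$ has $k$-narrow ends. Then
\begin{equation}\label{main}
\bb_p(M)\ \le\ \dim\HH^p_{(2)}(M)\ \le\ \bb_p(M)+C(n)\,k.
\end{equation}
\end{theorem}

The first inequality holds on any complete manifold and is due to Anderson \cite{Anderson}. Recall that $M$ has finite topological type if it is homeomorphic to the interior of a compact manifold with boundary.

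\begin{corollary}\label{cor1}
Suppose that $M$ has finite topological type, that $K$ is bounded below and that $\liminf_{r\to\infty}{\mathcal D}_r(m)<\infty$. Then $\dim\HH^p_{(2)}(M)<\infty$
\begin{enumerate}
\item[(a)] if $\min(p,n-p)\le2$, and so for all $p$ if $n\le5$;
\item[(b)] for all $p$, if the curvature operator is bounded below.
\end{enumerate}
\end{corollary}

By a theorem of Shen, finite topological type follows from $K\ge-b^2$ and the second condition in (\ref{lott}), with $\delta$ small; see \cite[Theorem 1]{Shen} and \cite[Section 2]{Lott01}. Thus Corollary \ref{cor1} contains Lott's theorem, and smallness of the ends is needed only to control the topology.

\begin{corollary}\label{cor2}
{\rm(a)} If $M$ has finite volume, $B$ ends and $-b^2\le K\le-a^2<0$, then $\dim\HH^p_{(2)}(M)\le\bb_p(M)+C(n)B$ for all $p$, whatever the ratio $b/a$.

{\rm(b)} If $K\ge0$ and $\min(p,n-p)\le2$, then $\dim\HH^p_{(2)}(M)\le C(n)$.
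\end{corollary}

In case (a), Yeganefar \cite{Yeganefar} identified $\HH^p_{(2)}(M)$ topologically when $b/a$ is close enough to one. Ballmann, Br\"uning and Carron \cite{BBC} treat more general ends and Dirac operators, with two-sided curvature bounds. For $1$-forms, Pan and Ye \cite{PanYe} have a dimension bound when the Ricci curvature is nonnegative outside a compact set.

In view of Shen's theorem, the statement one would like is that Lott's theorem holds in all degrees with $K\ge-b^2$ in place of $|K|\le b^2$. Our second result says that this is false.

\begin{theorem}\label{thm2}
Let $n\ge9$ and $4\le p\le n-4$. There is a complete $n$-manifold $M$ of finite topological type with $\dim\HH^p_{(2)}(M)=\infty$ in each of the following classes:
\begin{enumerate}
\item[(a)] $K\ge-1$, $\vol(M)<\infty$ and $\lim_{r\to\infty}\diam S_r(m)=0$;
\item[(b)] $K\ge0$.
\end{enumerate}
\end{theorem}

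So the assumption on ${\mathcal R}_q$ cannot be dropped from Theorem \ref{thm1}, even when $b=0$. Corollary \ref{cor1} and Theorem \ref{thm2} settle the question under a lower sectional curvature bound except when $\min(p,n-p)=3$ or $(n,p)=(8,4)$. We do not know the answer in those cases.

The construction also shows that Gromov's bound on Betti numbers \cite{Gromov} does not extend to a bound on the number of small eigenvalues.

\begin{theorem}\label{thm3}
There is an $S^5$-bundle $N$ over $S^2$ with the following property. For every $k\ge1$ and $\epsilon>0$, there is a metric on $N$ with $K\ge0$ and diameter one whose $2$-form Laplacian has at least $k$ eigenvalues in $(0,\epsilon)$.
\end{theorem}

With a lower bound on the curvature operator this is impossible \cite{Berard}. Lott \cite{Lott04} found small eigenvalues in collapses along group actions with $K$ bounded below, in a number given by cohomology. Ann\'e and Takahashi \cite{AT} obtained arbitrarily many with $K$ bounded below and volume one, but with diameter going to infinity.

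\section{Low Energy Forms on a Ball}\label{sect2}

In this section $K\ge-1$ and ${\mathcal R}_q\ge-1$ for $q<p$. Here and in Section \ref{sect3}, $c\le1$ and $C$ are positive constants that depend only on $n$. The $L^2$-norm on a set $U$ is written $\|\cdot\|_U$.

We first find a scale at which a ball is almost conical. The argument is a variant of the packing argument in \cite{Gromov}. Put $\epsilon=10^{-3}$.

\begin{lemma}\label{scale}
Given $x\in M$ and $\bar r\in(0,1]$, there is an $r\in[c\bar r,\bar r]$ such that each point of $B_r(x)$ is within distance $\epsilon r$ of a minimal geodesic of length $r$ that starts at $x$.
\end{lemma}

\begin{proof}
Let $\Sigma_j$ be the set of initial unit vectors of the minimal geodesics of length $\epsilon^j\bar r$ from $x$. These sets are nonempty and increase with $j$. Whenever possible, choose a vector in $\Sigma_{j+1}$ at angle more than $\epsilon/2$ from $\Sigma_j$. The chosen vectors are $\epsilon/2$-separated, so there are at most $C$ of them. Hence for some $j\le C$, all of $\Sigma_{j+1}$ lies within angle $\epsilon/2$ of $\Sigma_j$.

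Put $r=\epsilon^j\bar r$ and let $t=d(x,y)<r$. If $t\le\epsilon r$ then $y$ is close enough to $x$. Otherwise a minimal geodesic from $x$ to $y$ has its initial vector in $\Sigma_{j+1}$. By Toponogov's theorem, $y$ is within $\frac\epsilon2\sinh t\le\epsilon r$ of a geodesic with initial vector in $\Sigma_j$.
\end{proof}

For the next two lemmas we rescale so that $r=1$. This preserves the curvature assumptions.

\begin{lemma}\label{domain}
There is a smooth compact domain $D$, with $B_{1/4}(x)\subset D\subset B_1(x)$, whose boundary has principal curvatures at least $-12$. (Convex boundaries have nonnegative principal curvatures.) There is a smooth $\psi\ge0$ on $D$, vanishing exactly on $\partial D$, with $|\nabla\psi|\le2$, such that for all Lipschitz functions $f$ on $D$ and all $\tau\in(0,\frac18]$,
\begin{equation}\label{collar}
\int_{\partial D}f^2+\frac1\tau\int_{\{\psi<\tau\}}f^2\ \le\ C\int_D\big(f^2+|f|\,|\nabla f|\big).
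\end{equation}
\end{lemma}

\begin{proof}
Put $\varrho=d(x,\cdot)$ and $\rho=d(\cdot,M-B_1(x))$. By Lemma \ref{scale},
\[
1-\varrho\le\rho\le1-\varrho+2\epsilon\qquad\text{on }B_1(x).
\]
On $B_{3/4}(x)$, Hessian comparison gives $\nabla^2\rho\le\coth\frac14<5$ in the support sense. Riemannian convolution \cite{GW} approximates $\rho$ uniformly on compact sets, with an arbitrarily small loss in the Lipschitz constant and in the upper Hessian bound. Applying it to $\rho-\frac12$, we obtain a smooth $\psi$ on $B_{2/3}(x)$ with
\[
|\psi-(\tfrac12-\varrho)|\le3\epsilon,\qquad|\nabla\psi|\le2,\qquad\nabla^2\psi\le6.
\]
Put $D=\{\psi\ge0\}$.

Let $\gamma$ be a unit-speed minimal geodesic to $x$ from a point of $B_{2/3}(x)$ with $\varrho\ge\frac14$. For $t=\frac1{12}$ we have
\[
t-6\epsilon\le\psi(\gamma(t))-\psi(\gamma(0))\le t\,\langle\nabla\psi,\gamma'(0)\rangle+3t^2,
\]
so $\langle\nabla\psi,\gamma'(0)\rangle\ge\frac12$. Thus on $\{\varrho\ge\frac14\}$ we have $|\nabla\psi|\ge\frac12$, and $\langle\nabla\psi,\nabla\varrho\rangle\le-\frac12$ almost everywhere. This set contains $\{0\le\psi\le\frac18\}$. In particular $\partial D$ is smooth, and its second fundamental form $-\nabla^2\psi/|\nabla\psi|$ is at least $-12$.

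By Laplacian comparison, $\operatorname{div}(\varrho\nabla\varrho)\le C$ on $B_1(x)$ as a distribution. Testing against $f^2\min(\psi/\tau,1)$, extended by zero, gives
\[
\frac1{8\tau}\int_{\{0<\psi<\tau\}}f^2\ \le\ C\int_Df^2+2\int_D|f|\,|\nabla f|.
\]
Letting $\tau\to0$ and using the coarea formula, we also get the bound on $\int_{\partial D}f^2$.
\end{proof}

\begin{lemma}\label{count}
For $q<p$, let ${\mathcal E}$ be the span of the eigenforms with eigenvalue at most one of the $q$-form Laplacian on $D$, with absolute boundary conditions. Then $\dim{\mathcal E}\le C$.
\end{lemma}

\begin{proof}
For $\beta\in{\mathcal E}$, the Bochner--Reilly formula \cite{RS} reads
\[
\|d\beta\|^2+\|d^*\beta\|^2=\|\nabla\beta\|^2+\int_D\langle{\mathcal R}_q\beta,\beta\rangle+\int_{\partial D}\langle S_q\beta,\beta\rangle,
\]
where the eigenvalues of $S_q$ are sums of $q$ principal curvatures. With (\ref{collar}) for $f=|\beta|$, this gives $\|\nabla\beta\|^2\le C\|\beta\|^2+C\|\beta\|\,\|\nabla\beta\|$. Hence $\|\nabla\beta\|\le C\|\beta\|$.

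By (\ref{collar}) again, there is a $\tau=\tau(n)$ with $\int_{\{\psi<\tau\}}|\beta|^2\le\frac12\|\beta\|^2$ for all $\beta\in{\mathcal E}$. So multiplication by $\min(\psi/\tau,1)$ maps ${\mathcal E}$ injectively onto a space of Lipschitz forms $\sigma$ on $M$, supported in $B_1(x)$, with $\|\nabla\sigma\|^2\le C\|\sigma\|^2$.

Let $\{\sigma_i\}$ be an orthonormal basis of that space and let $H$ be the scalar heat kernel of $M$ at time one. Jensen's inequality and the domination of $e^{-\nabla^*\nabla}$ by the scalar heat semigroup \cite{HSU} give
\[
e^{-C}\dim{\mathcal E}\le\sum_i\langle e^{-\nabla^*\nabla}\sigma_i,\sigma_i\rangle\le\binom nq\int_{B_1(x)}H(y,y)\,dy.
\]
By \cite{LY}, $H(y,y)\le C/\vol B_1(y)$. Volume comparison now bounds the last integral by $C$.
\end{proof}

We also use the local estimate from which Gromov's Betti number theorem is derived \cite{Gromov,Cheeger91}: if $K\ge-1$ and $r\le c$, then the map $H_*(B_r(x);\R)\to H_*(B_{5r}(x);\R)$ has rank at most $C$.

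\begin{proposition}\label{local}
Let $x\in M$, $r\in(0,1]$ and $1\le q\le p$. On a subspace of codimension at most $C$ in the smooth closed $q$-forms on $B_r(x)$, there is a linear map $P$ to the smooth $(q-1)$-forms on $B_{cr}(x)$ with
\[
dP\omega=\omega,\qquad\|P\omega\|_{B_{cr}(x)}\le\|\omega\|_{B_r(x)}.
\]
\end{proposition}

\begin{proof}
By Gromov's estimate there is an $\bar r\in[cr,r]$ such that, after at most $C$ linear conditions, $\omega$ is exact on $B_{\bar r}(x)$. Lemmas \ref{scale} and \ref{domain} give a domain $D\subset B_{\bar r}(x)$ which contains $B_{cr}(x)$, with a smaller $c$. By Hodge theory on $D$, there is a primitive $\beta$ of $\omega|_D$, depending linearly on $\omega$, that is smooth, coclosed and has zero normal component on $\partial D$.

Require further that $\beta$ be orthogonal to the space ${\mathcal E}$ in degree $q-1$. By Lemma \ref{count}, this is at most $C$ more conditions. Then $\|\beta\|_D\le\|d\beta\|_D$ in the rescaled metric, and hence also in the original one. Put $P\omega=\beta$.
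\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sect3}

We patch the local primitives using the \v Cech--de Rham complex \cite[Sections 8 and 9]{BT}. For an earlier use of this complex in eigenvalue estimates, see \cite{McGowan}. The curvature assumptions are still those of Section \ref{sect2}.

\begin{proposition}\label{neck}
Let $\Gamma\subset M$ be covered by $k$ unit balls. Let $U$ and $U'$ be its open neighborhoods of radii $1$ and $2$, and let $0\le q\le p$. On a subspace of codimension at most $Ck$ in the smooth closed $q$-forms on $U'$, there is a linear map $P$ to the smooth $(q-1)$-forms on $U$ with
\[
dP\omega=\omega,\qquad\|P\omega\|_U\le C\|\omega\|_{U'}.
\]
For $q=0$, this means that $\omega$ vanishes on $U$.
\end{proposition}

\begin{proof}
With $c$ as in Proposition \ref{local}, put $r_l=(c/2)^l$ and $\rho=r_{n+1}/4$. Let $\{x_i\}$ be a maximal $\rho$-separated subset of $U$ and put $U_i=U\cap B_{2\rho}(x_i)$. By volume comparison, the nerve of $\{U_i\}$ has at most $Ck$ simplices, each vertex lies in at most $C$ of them, and the balls $B_1(x_i)$ overlap at most $C$ times.

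For an $l$-simplex $I=(i_0<\dots<i_l)$ with $l\le n$, put $B_I=B_{r_l}(x_{i_0})$ and $B_I'=B_{cr_l}(x_{i_0})$. Then $U_{i_0}\subset B_I'\subset B_I\subset U'$. If $J$ is a face of $I$ of dimension $l-1\ge0$, then $B_I\subset B_J'$, because $r_l+4\rho\le2r_l=cr_{l-1}$.

Let $\check\delta$ be the \v Cech differential and put $\beta^{-1}=\omega$. For $0\le l<q$, we construct $(q-l-1)$-forms $\beta^l_I$ on $B_I'$ with
\[
d\beta^l=\check\delta\beta^{l-1}.
\]
Given $\beta^{l-1}$, the form $(\check\delta\beta^{l-1})_I$ is defined and closed on $B_I$. After at most $C$ linear conditions on $\omega$ for each $I$, we can take $\beta^l_I=P(\check\delta\beta^{l-1})_I$, with $P$ from Proposition \ref{local}. At the last stage, $(\check\delta\beta^{q-1})_I$ is a constant, and we require it to vanish. In total we have imposed at most $Ck$ conditions. Also, $\|\beta^l_I\|_{B_I'}\le C\sum_{i\in I}\|\omega\|_{B_1(x_i)}$. If $q=0$, we are done.

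Otherwise restrict all cochains to the cover $\{U_i\}$. Take a subordinate partition of unity with $|d\phi_i|\le C$, and put $({\mathcal K}\gamma)_J=\sum_i\phi_i\gamma_{iJ}$, so that $\check\delta{\mathcal K}+{\mathcal K}\check\delta=1$. Define
\[
\gamma^{q-1}=\beta^{q-1},\qquad\gamma^{l-1}=\beta^{l-1}-d{\mathcal K}\gamma^l\quad(1\le l<q).
\]
By downward induction, $d\gamma^l=\check\delta\beta^{l-1}$ and $\check\delta\gamma^l=0$. Since
\[
(d{\mathcal K}\gamma^l)_J=\sum_i\big(d\phi_i\wedge\gamma^l_{iJ}+\phi_i(\check\delta\beta^{l-1})_{iJ}\big),
\]
each $\gamma^l$ has total $L^2$-norm at most $C\|\omega\|_{U'}$. Then $\gamma^0$ is a globally defined form on $U$, and we put $P\omega=\gamma^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Given a compact set $Q$, take $\Omega$ and $R$ as in the definition of narrow ends. Apply Proposition \ref{neck} to $\Gamma=\partial\Omega$, in the metric rescaled by $R^{-2}$. In the original metric, $U'$ is disjoint from $Q$ and $\|P\omega\|_U\le CR\|\omega\|_{U'}$. Choose a smooth $\chi:M\to[0,1]$ that is one on $\Omega-U$ and zero outside $\Omega\cup U$, with $\supp d\chi\subset U$ and $|d\chi|\le C/R$.

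Let $V\subset\HH^p_{(2)}(M)$ be finite dimensional. Its elements are closed and coclosed. For $\omega$ in a subspace $V'\subset V$ of codimension at most $Ck$, put
\[
\omega'=\chi\omega+d\chi\wedge P\omega.
\]
This form is closed and compactly supported, and $\|\omega-\omega'\|\le C\|\omega\|_{M-Q}$. As $C$ does not depend on $Q$, we can take $Q$ so large that $\|\omega-\omega'\|\le\frac12\|\omega\|$ on $V'$. If $[\omega']=0$ in $H^p_c(M)$, then $\langle\omega,\omega'\rangle=0$, which forces $\omega=0$. Therefore
\begin{equation}\label{step1}
\dim\HH^p_{(2)}(M)\le\dim H^p_c(M)+Ck.
\end{equation}

Next, take a finite dimensional subspace of the kernel of $H^p_c(M)\to H^p(M)$. Represent its elements by compactly supported forms $d\alpha$, with $\alpha$ depending linearly on the class. Choose $Q$ to contain the supports of these forms $d\alpha$. Then $\alpha$ is closed on $U'$. After at most $Ck$ linear conditions, $P\alpha$ is defined and
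\[
d\alpha=d(\chi\alpha+d\chi\wedge P\alpha),
\]
so the class is zero. Hence the kernel has dimension at most $Ck$. Together with (\ref{step1}), this proves the upper bound in (\ref{main}). The lower bound is in \cite{Anderson}; see also \cite[Section 1]{Carron}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $B$ be the number of ends. Take $r$ so large that every loop in $M$ is homotopic into $B_r(m)$. There are at most $B$ unbounded components $W$ of $M-\overline{B_r(m)}$. A limit of minimal geodesics from $m$ to points diverging in $W$ is a ray that meets $\partial W$.

We claim that $\partial W$ is connected. If not, write it as a disjoint union of nonempty compact sets $A_0$ and $A_1$. Choose a continuous $\varphi:\overline W\to[0,1]$ with $\varphi=i$ on $A_i$. Extend $e^{2\pi\sqrt{-1}\varphi}$ by one to a map $M\to S^1$. It has degree one on a loop that goes from $A_0$ to $A_1$ in $\overline W$ and returns through $\overline{B_r(m)}$. But it is constant on $B_r(m)$, a contradiction.

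Thus $\diam\partial W\le{\mathcal D}_r(m)$. Put $\Omega=M-\bigcup\overline W$, and let $r\to\infty$ along a sequence on which ${\mathcal D}_r(m)$ is bounded. By volume comparison, for any $b>0$ with $K\ge-b^2$, the ends are $k$-narrow for some $k$, with $R=b^{-1}$. The orientation cover then also has narrow ends, so we may assume that $M$ is oriented. By Hodge duality, we may assume that $1\le p\le n/2$, the case $p=0$ being trivial.

Now ${\mathcal R}_0=0$ and ${\mathcal R}_1$ is bounded below. If the curvature operator is bounded below then so is every ${\mathcal R}_q$ \cite{GM}. Hence Theorem \ref{thm1} applies for large $b$, and $\bb_p(M)$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
In case (a), each $|{\mathcal R}_q|$ is bounded. The horospherical cross-sections of the cusps have diameters tending to zero \cite[Section 3]{Lott01}, so the ends are $B$-narrow at any scale.

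In case (b), we may again assume that $M$ is oriented and $1\le p\le2$. Take $b=0$, $\Omega=B_r(m)$ and $R=r/4$. By volume comparison the ends are $C$-narrow. By the soul theorem and \cite{Gromov}, $\bb_p(M)\le C$.
\end{proof}

\section{Geometry of a Convex Graph}\label{sect4}

From now on, $c$ and $C$ may depend on the choices made in the construction, but not on the point or on the scale $T$ below. We write $f\asymp f'$ if $cf\le f'\le Cf$.

Let $S^1$ act on $\C^2\times S^3\subset\C^2\times\C^2$ by scalar multiplication, and put
\[
E=(\C^2\times S^3)/S^1,\qquad X=\R^2\times E.
\]
As in \cite{Cheeger73}, give $E$ the quotient metric. It is a rank four vector bundle over $S^2$, and $K\ge0$ by O'Neill's formula. We use the variables $x\in\R^2$ and $(z,w)\in\C^2\times S^3$, and we put $u=(1+|z|^2)^{1/2}$. The $S^1$-orbits have length $2\pi u$. Hence the volume measure of $E$ pushes forward under $|z|$ to a measure that is at most $Cu^2\,d|z|$.

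Let $\theta$ be the polar angle of $x$. Choose open arcs $I_0,I_1,\dots$ of the unit circle in $\{x_2>\frac12\}$. We take them to have disjoint closures and to shrink to a point that lies in none of these closures. Choose $v\in C^\infty(S^1)$ with $\{v\ne0\}=\bigcup_jI_j$, and choose $\zeta\in C^\infty(\R)$ that is one on $(-\infty,\frac12]$ and zero on $[1,\infty)$. Put $A=\frac{17}{16}$, and define smooth functions on $\R^2\times[1,\infty)$ by
\begin{gather*}
\Lambda=(|x|^2+u^4)^{1/2},\qquad V=|x|^{5/32}\,v(\theta)\,\zeta(u^2/|x|),\\
h=\Lambda^A+\epsilon\,V^2u^{3/2}.
\end{gather*}

\begin{lemma}\label{convex}
For small $\epsilon>0$, the function $h$ is convex in $(x,u)$, and $\partial_{x_2}h\ge0$ when $x_2\ge0$. Furthermore,
\begin{equation}\label{hest}
h\asymp\Lambda^A,\qquad|\partial_xh|\le C\Lambda^{A-1},\qquad\partial_uh\asymp\Lambda^{A-2}u^3+V^2u^{1/2}.
\end{equation}
\end{lemma}

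\begin{proof}
Let $\nabla^2$ be the Hessian in the coordinates $(x,u)$, and put $G=dx^2+u^2du^2$. We have $\Lambda^A=|y|^A$ with $y=(x,u^2)$. The Hessian of $|y|^A$ on $\R^3$ is at least $A(A-1)|y|^{A-2}$, and $|y|^A$ is increasing in $y_3>0$. Hence $\nabla^2\Lambda^A\ge c\Lambda^{A-2}G$.

On $\supp V$ we have $u^2\le|x|\asymp\Lambda$, and on $\supp\partial_uV$ we have $u^2\asymp\Lambda$. It follows that
\[
|V|+\Lambda\,|dV|_G+\Lambda^2\,|\nabla^2V|_G\le C\Lambda^{5/32}.
\]
Completing a square gives
\begin{align*}
\nabla^2(V^2u^{3/2})&=u^{3/2}\big(2V\nabla^2V-10\,dV^2\big)+\tfrac34u^{-1/2}(V\,du+4u\,dV)^2\\
&\ge-C\Lambda^{A-2}G,
\end{align*}
since $\frac5{16}+\frac34=A$. So $h$ is convex for small $\epsilon$.

The same bounds show that $V^2u^{3/2}\le C\Lambda^A$ and $|\partial_x(V^2u^{3/2})|\le C\Lambda^{A-1}$. On $\supp V$ we have $\partial_{x_2}\Lambda^A=A\Lambda^{A-2}x_2\ge c\Lambda^{A-1}$, which gives the sign of $\partial_{x_2}h$. Finally,
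\[
\partial_uh=2A\Lambda^{A-2}u^3+\tfrac32\epsilon V^2u^{1/2}+2\epsilon V(\partial_uV)u^{3/2},
\]
and the last term is at most $C\epsilon\Lambda^{A-2}u^3$ in absolute value.
\end{proof}

Fix such an $\epsilon$. Since $u$ is convex in $z$ and $\partial_uh>0$, the function $h$ is convex on $\R^2\times\C^2\times S^3$. Geodesics of $X$ lift to horizontal geodesics, so $h$ is convex on $X$. It is also proper, with minimum value one. Put
\[
\wg=g_X+dh^2,\qquad L=h^{1/A}.
\]
Thus $\wg$ is the metric of the graph of $h$. We have $L\asymp\Lambda$, $|x|\le L$ and $u^2\le L$. The norm of a form with respect to $\wg$ is at most its norm with respect to $g_X$, and
\begin{equation}\label{graph}
|dh|_{\wg}\le1,\qquad|dL|_{\wg}\le1,\qquad d\vol_{\wg}\le C\big(L^{A-1}+\partial_uh\big)\,d\vol_X.
\end{equation}

For $T>1$, put $N_T=\{L=T\}\subset X$. It is the quotient of $Y_T\times S^3$ by $S^1$, where $Y_T\subset\R^2\times\C^2$ is the smooth boundary of a convex body. This body contains the origin in its interior and lies in a ball of radius $CT$. Radial projection shows that $N_T$ is diffeomorphic to $N=(S^5\times S^3)/S^1$, an $S^5$-bundle over $S^2$. The nearest-point projection from a sphere of radius $CT$ onto $Y_T$ is $1$-Lipschitz and surjective. So in the induced length metric,
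\begin{equation}\label{diam}
\diam N_T\le CT.
\end{equation}

\section{Test Forms}\label{sect5}

Let $\lambda_z$ and $\lambda_w$ be the pullbacks of the Hopf connection form of $S^3$ under $z/|z|$ and $w$. The forms $\lambda_z-\lambda_w$, $d\lambda_z$ and $d\lambda_w$ descend to $E-\{z=0\}$, and $(d\lambda_z)^2=(d\lambda_w)^2=0$. Let $\chi=\chi(u)$ be smooth, zero for $u\le2$ and one for $u\ge3$. Put
\begin{align*}
\Phi&=d\big(\chi\lambda_z+(1-\chi)\lambda_w\big),\\
\Psi&=d\chi\wedge(\lambda_z-\lambda_w)\wedge(d\lambda_z+d\lambda_w).
\end{align*}
These are smooth closed forms on $E$, of degrees two and four. The form $\Psi$ is supported in $\{2\le u\le3\}$. For $u\ge3$ we have $\Phi=d\lambda_z$, so $|\Phi|\le Cu^{-2}$ on $E$. Also,
\[
\Phi\wedge\Psi=d\chi\wedge(\lambda_z-\lambda_w)\wedge d\lambda_z\wedge d\lambda_w.
\]
The last three factors give a volume form on each level set $\{u=u_0\}$ with $u_0>1$. Hence we can rescale $\Psi$ so that $\int_E\Phi\wedge\Psi=1$.

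For $j\ge1$, choose $\bar\varphi_j,\bar\psi_j\in C^\infty(S^1)$, supported in the open upper half circle, as follows. The function $\bar\varphi_j$ is one on $I_j$ and zero on every other $I_i$. The form $d\bar\psi_j$ has compact support in $I_0\cup I_j$, and $\int_{I_j}d\bar\psi_j=1$. Then $\int_{S^1}\bar\varphi_i\,d\bar\psi_j=\delta_{ij}$.

Let $\mu\in C^\infty([0,1])$ be zero near $0$ and one on $[\frac12,1]$. Put $\xi=x/L$, which takes values in the unit disk, and define
\begin{gather*}
\varphi_j=\mu(|\xi|)\,\bar\varphi_j(\theta),\qquad\psi_j=\mu(|\xi|)\,\bar\psi_j(\theta),\\
\alpha_j=\varphi_j\Phi,\qquad\beta_j=\psi_j\Psi.
\end{gather*}
These are smooth on $X$, and $x_2\asymp L$ on their supports.

The point of the next proposition is that its two exponents have a negative sum. This is because the graph is steep in the $u$-direction over the arcs $I_j$, where $\psi_j$ varies, while $\varphi_j$ varies between the arcs.

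\begin{proposition}\label{test}
The forms $d\alpha_i\wedge d\beta_j$ have compact support, and for a suitable orientation $\int_Xd\alpha_i\wedge d\beta_j=\delta_{ij}$. For each $j$ and all large $T$,
\begin{align}
\int_{T\le L\le2T}|d\alpha_j|^2_{\wg}\,d\vol_{\wg}&\le C_j\,T^{1/16},\label{alpha}\\
\int_{T\le L\le2T}|d\beta_j|^2_{\wg}\,d\vol_{\wg}&\le C_j\,T^{-3/16}.\label{beta}
\end{align}
\end{proposition}

\begin{proof}
If $|\xi|\le\frac12$, then dividing the definition of $h$ by $L^A$ gives
\[
1\le\big(\tfrac14+(u^2/L)^2\big)^{A/2}+C(u^2/L)^{3/4}.
\]
Hence
\begin{equation}\label{inner}
|\xi|\le\tfrac12\quad\Longrightarrow\quad u^2\ge cL.
\end{equation}
In particular, outside a compact subset of $\{u\le3\}$, we have $|x|>L/2$, $\varphi_i=\bar\varphi_i(\theta)$ and $\psi_j=\bar\psi_j(\theta)$. So
\[
d\alpha_i\wedge d\beta_j=d\varphi_i\wedge d\psi_j\wedge\Phi\wedge\Psi
\]
has compact support. Integrating first over $\R^2$ and using Stokes' theorem, we find that its integral is $\int_{S^1}\bar\varphi_i\,d\bar\psi_j=\delta_{ij}$.

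By (\ref{graph}), $|d\xi|_{\wg}\le C/L$. Hence $|d\varphi_j|_{\wg}+|d\psi_j|_{\wg}\le C/L$.

At a point where $d\varphi_j\ne0$, either $v(\theta)=0$ or $|\xi|\le\frac12$. In the first case $V=0$. In the second case (\ref{inner}) gives $V^2u^{1/2}\le CL^{A-2}u^3$. In both cases, $\partial_uh\le CL^{A-2}u^3$ by (\ref{hest}). The variable $x$ ranges over an area of at most $CT^2$. So the left side of (\ref{alpha}) is at most
\[
C\,T^{-2}\,T^2\int_0^{\sqrt{2T}}u^{-4}\big(T^{A-1}+T^{A-2}u^3\big)u^2\,d|z|\ \le\ CT^{A-1}.
\]
This proves (\ref{alpha}).

On $\supp d\beta_j$, for large $L$, we have $2\le u\le3$, $|x|\asymp L$ and $|v(\theta)|\ge c$. Thus $\partial_uh\asymp L^{5/16}$. Since $du=(dh-\partial_xh\,dx)/\partial_uh$, it follows that
\[
|du|_{\wg}\le CL^{A-1-5/16}=CL^{-1/4}.
\]
The form $\Psi$ is the product of $du$ with a bounded form, so $|d\beta_j|^2_{\wg}\le CL^{-5/2}$. By (\ref{graph}), the part of $\supp d\beta_j$ with $T\le L\le2T$ has $\wg$-volume at most $CT^{2+5/16}$. This proves (\ref{beta}).
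\end{proof}

Summing over $T=2^i$, we obtain
\begin{equation}\label{weighted}
\int_X\Big(L^{-1/8}|d\alpha_j|^2_{\wg}+L^{1/8}|d\beta_j|^2_{\wg}\Big)\,d\vol_{\wg}<\infty.
\end{equation}

\section{Proof of Theorem \ref{thm2}}

The examples will be oriented, so by Hodge duality we may assume that $4\le p\le n-5$. It is enough to find closed square-integrable forms $\omega_j$ and $\eta_j$, of degrees $p$ and $n-p$, such that $\int_M\omega_i\wedge\eta_j$ is a fixed nonzero multiple of $\delta_{ij}$. Indeed, $\omega_i$ differs from its harmonic projection by an $L^2$-limit of differentials of compactly supported forms. Such a limit pairs to zero with each $\eta_j$. So the harmonic projections are linearly independent.

In each part we add circle factors whose lengths produce the weights in (\ref{weighted}).

\subsection*{Part (a)}
Put $l=p-3$, so that $1\le l\le n-8$. Choose positive numbers $\kappa_1,\dots,\kappa_{n-8}$ with
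\begin{equation}\label{kappa}
\sum_{i\le l}\kappa_i-\sum_{i>l}\kappa_i=2-\frac2{17}.
\end{equation}
On $\R\times X\times\T^{n-8}$, consider the metric
\[
ds^2+e^{-2s}g_X+\sum_ie^{-2\kappa_is}d\tau_i^2.
\]
The level sets of $s$ have $K\ge0$, and their shape operator is parallel with constant eigenvalues. By the Gauss, Codazzi and Riccati equations, the ambient curvature tensor is that of the level set plus a bounded tensor. Hence the ambient sectional curvature is bounded below.

Put $\sigma=\log h$, and let $M$ be the hypersurface $\{s=\sigma\}$. It is diffeomorphic to $X\times\T^{n-8}$, so it has finite topological type. Its metric is
\[
g=h^{-2}\,\wg+\sum_ih^{-2\kappa_i}d\tau_i^2.
\]
This is complete, since $\sigma$ is proper and $|d\sigma|_g\le1$. The ambient Hessians are
\begin{align*}
\nabla^2\sigma&=\nabla_X^2\sigma+ds\otimes d\sigma+d\sigma\otimes ds,\\
\nabla^2s&=-e^{-2s}g_X-\sum_i\kappa_ie^{-2\kappa_is}d\tau_i^2.
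\end{align*}
On $TM$ we have $ds=d\sigma$, and so
\[
\nabla^2(\sigma-s)\ \ge\ \nabla_X^2\sigma+2\,d\sigma^2\ =\ h^{-1}\nabla_X^2h+h^{-2}dh^2\ \ge\ 0.
\]
Thus the second fundamental form of $M$ is semidefinite. By the Gauss equation, the sectional curvature of $M$ is bounded below.

By (\ref{hest}), $\partial_uh\le CL^{A-1/2}$. The set $\{T\le L\le2T\}$ has $g_X$-volume at most $CT^{7/2}$. So by (\ref{graph}), its $g$-volume is at most $CT^{-8A}T^{A-1/2}T^{7/2}=CT^{3-7A}$. Hence $\vol(M)<\infty$.

By (\ref{diam}), the level set $\{L=T\}$ in $M$ has diameter at most
\[
\epsilon(T)=C\Big(T^{1-A}+\sum_iT^{-A\kappa_i}\Big),
\]
which tends to zero. Let $y,y'\in S_r(m)$ with $r$ large and $T=L(y)\le L(y')$. A minimal geodesic from $m$ to $y'$ meets $\{L=T\}$ at a point $y''$. Then $d(y,y'')\le\epsilon(T)$, so $d(m,y'')\ge r-\epsilon(T)$ and $d(y,y')\le2\epsilon(T)$. As $T\to\infty$ with $r$, it follows that $\diam S_r(m)\to0$.

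Now put
\[
\omega_j=d\alpha_j\wedge d\tau_1\wedge\dots\wedge d\tau_l,\qquad
\eta_j=d\beta_j\wedge d\tau_{l+1}\wedge\dots\wedge d\tau_{n-8}.
\]
In dimension eight, replacing $\wg$ by $h^{-2}\wg$ multiplies the $L^2$-density of a $3$-form by $h^{-2}$, and that of a $5$-form by $h^2$. The $i$-th circle contributes a factor of $h^{\kappa_i}$ if $d\tau_i$ occurs in the form, and $h^{-\kappa_i}$ if it does not. By (\ref{kappa}), the total factors for $\omega_j$ and $\eta_j$ are $h^{-2/17}=L^{-1/8}$ and $L^{1/8}$. So these forms are square-integrable by (\ref{weighted}). By Proposition \ref{test}, they have the required pairing. Finally, we rescale $g$ to obtain $K\ge-1$.

\subsection*{Part (b)}
Put $f(t)=\int_0^t(1+s^2)^{-7/16}ds$. This function is odd, with $f'(0)=1$. For $t\ge0$ it is increasing and concave, and $f(t)\asymp t^{1/8}$ for $t\ge1$. Let $\Sigma$ be the plane with the metric $dt^2+f(t)^2d\tau^2$ in polar coordinates. It is smooth and complete, with $K\ge0$, and $t$ is convex on it.

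Regard $h$ as a function on $\R\times\Sigma\times E$ by setting $x=(x_1,t)$. It is smooth, because $V=0$ for $t<\frac12$ and $\Lambda^2=x_1^2+t^2+u^4$. It is convex, because by Lemma \ref{convex} it is a convex function of $(x_1,t,u)$ that is nondecreasing in $t$ and $u$. Its graph $M^9$ is therefore a complete convex hypersurface in a manifold with $K\ge0$. So $M^9$ has $K\ge0$, and it is diffeomorphic to $\R^3\times E$.

On $\{t>0\}$, the metric of $M^9$ is $\wg+f(x_2)^2d\tau^2$. Put
\[
\omega_j=d\alpha_j\wedge d\tau,\qquad\eta_j=d\beta_j.
\]
On their supports $x_2\asymp L$. Hence they extend smoothly by zero to $M^9$, and $f(x_2)\asymp L^{1/8}$ on the supports. By (\ref{weighted}) they are square-integrable, and by Proposition \ref{test} they have the required pairing.

For general $n$ and $p$, take the product of $M^9$ with a flat torus $\T^{n-9}$. Multiply $\omega_j$ by $p-4$ of the coordinate $1$-forms of the torus, and $\eta_j$ by the remaining ones. This proves Theorem \ref{thm2}. \qed

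\section{Proof of Theorem \ref{thm3}}

The metrics $g_X$ and $\wg$ induce the same metric on $N_t\cong N$. It has $K\ge0$, since $N_t$ is a level set of a convex function on $X$.

Fix $k$, let constants depend on $k$, and take $T$ large. Apply the coarea formula to
\[
\sum_{j\le k}\Big(T^{-1/16}|d\alpha_j|^2_{\wg}+T^{3/16}|d\beta_j|^2_{\wg}\Big).
\]
By Proposition \ref{test} and the bound $|dL|_{\wg}\le1$, there is a $t\in[T,2T]$ such that the restrictions to $N_t$ satisfy
\[
\|d\alpha_j\|_{N_t}^2\le CT^{-15/16},\qquad\|d\beta_j\|_{N_t}^2\le CT^{-19/16}\qquad(j\le k).
\]

Given a unit vector $a\in\R^k$, put $\alpha=\sum a_j\alpha_j$ and $\beta=\sum a_j\beta_j$. Let $\gamma$ be the coexact $2$-form on $N_t$ with $d\gamma=d\alpha$. By Stokes' theorem and Proposition \ref{test},
\[
\int_{N_t}\gamma\wedge d\beta=\int_{N_t}\alpha\wedge d\beta=\int_{\{L\le t\}}d\alpha\wedge d\beta=1.
\]
Hence the forms $\gamma$ span a $k$-dimensional space of coexact forms, and on this space
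\[
\frac{\|d\gamma\|^2}{\|\gamma\|^2}\le\|d\alpha\|^2\,\|d\beta\|^2\le CT^{-17/8}.
\]
By the min-max principle, the $2$-form Laplacian of $N_t$ has at least $k$ eigenvalues in $(0,CT^{-17/8}]$. By (\ref{diam}), after rescaling to diameter one they lie in $(0,CT^{-1/8}]$. Taking $T$ large proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{Anderson} M. Anderson, $L^2$ harmonic forms on complete Riemannian manifolds, in {\em Geometry and Analysis on Manifolds}, Lecture Notes in Math. 1339, Springer (1988), 1--19.

\bibitem{AT} C. Ann\'e and J. Takahashi, Small eigenvalues of the Hodge-Laplacian with sectional curvature bounded below, arXiv:2506.11579.

\bibitem{BBC} W. Ballmann, J. Br\"uning and G. Carron, Index theorems on manifolds with straight ends, Compos. Math. 148 (2012), 1897--1968.

\bibitem{Berard} P. B\'erard, From vanishing theorems to estimating theorems: the Bochner technique revisited, Bull. Amer. Math. Soc. 19 (1988), 371--406.

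\bibitem{BT} R. Bott and L. Tu, {\em Differential Forms in Algebraic Topology}, Springer (1982).

\bibitem{Carron} G. Carron, $L^2$ harmonics forms on non compact manifolds, arXiv:0704.3194.

\bibitem{Cheeger73} J. Cheeger, Some examples of manifolds of nonnegative curvature, J. Differential Geom. 8 (1973), 623--628.

\bibitem{Cheeger91} J. Cheeger, Critical points of distance functions and applications to geometry, in {\em Geometric Topology: Recent Developments}, Lecture Notes in Math. 1504, Springer (1991), 1--38.

\bibitem{GM} S. Gallot and D. Meyer, Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne, J. Math. Pures Appl. 54 (1975), 259--284.

\bibitem{GW} R. Greene and H. Wu, $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 47--84.

\bibitem{Gromov} M. Gromov, Curvature, diameter and Betti numbers, Comment. Math. Helv. 56 (1981), 179--195.

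\bibitem{HSU} H. Hess, R. Schrader and D. Uhlenbrock, Domination of semigroups and generalization of Kato's inequality, Duke Math. J. 44 (1977), 893--904.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986), 153--201.

\bibitem{Lott01} J. Lott, On the spectrum of a finite-volume negatively-curved manifold, Amer. J. Math. 123 (2001), 185--205.

\bibitem{Lott04} J. Lott, Remark about the spectrum of the $p$-form Laplacian under a collapse with curvature bounded below, Proc. Amer. Math. Soc. 132 (2004), 911--918.

\bibitem{McGowan} J. McGowan, The $p$-spectrum of the Laplacian on compact hyperbolic three manifolds, Math. Ann. 297 (1993), 725--745.

\bibitem{PanYe} J. Pan and Z. Ye, First Betti number bounds under nonnegative Ricci curvature outside a compact set, arXiv:2612.14573.

\bibitem{RS} S. Raulot and A. Savo, A Reilly formula and eigenvalue estimates for differential forms, J. Geom. Anal. 21 (2011), 620--640.

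\bibitem{Shen} Z. Shen, On complete Riemannian manifolds with collapsed ends, Pacific J. Math. 163 (1994), 175--182.

\bibitem{Yeganefar} N. Yeganefar, Sur la $L^2$-cohomologie des vari\'et\'es \`a courbure n\'egative, Duke Math. J. 122 (2004), 145--180.

\end{thebibliography}
\end{document}
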